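\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\lm}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title[Exact asymptotics for the variance of Gaussian zeroes]{Exact asymptotics for the variance of the number of zeroes of an arbitrary stationary Gaussian process}
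\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the first-order asymptotics of the variance of the number of zeroes of a stationary Gaussian process in $[0,T]$, assuming only that this variance is finite. Unless the process is a single sinusoid, the ratio of the variance to an explicit integral considered by Assaf, Buckley and Feldheim converges. Whenever the growth is neither linear nor quadratic, the limit is $1/(1-\theta^2)$, where $\theta$ is the spectral mass at their special frequency. We also treat every non-zero level, where the growth is governed by the first four Wiener chaoses. The main tool is a refinement of Wiener's theorem on the Fourier transform of a measure without atoms.
\end{abstract}
\maketitle

\section{Introduction}

The mean number of zeroes of a stationary Gaussian process (SGP) depends only on the second moment of its spectral measure. The variance is sensitive to much finer features of the spectrum. Assaf, Buckley and Feldheim \cite{ABF} found its order of growth under a mixing condition, and its leading constant when the correlations tend to zero and the growth is super-linear.

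Here we find the leading term for every SGP whose zero count has finite variance. The spectral measure may be singular or have atoms, and the correlations may return arbitrarily close to $1$. It was discovered in \cite{ABF} that a small atom at one special frequency leaves the order of growth unchanged. We show that this atom does change the leading constant, and that between linear and quadratic growth it is the only correction needed to the formula of \cite{ABF}.

\subsection{Results}
Let $f:\R\to\R$ be a centred SGP with continuous paths, and write its covariance as
\[
r(t)=\E[f(0)f(t)]=\widehat\rho(t)=\int_\R e^{-i\lm t}\,d\rho(\lm),
\]
where $\rho$ is a symmetric probability measure. Let $N(T)$ be the number of zeroes of $f$ in $[0,T]$. Our standing assumption is that $\si^2=\int\lm^2d\rho\in(0,\infty)$ and that $N(T)$ has finite variance. The latter is equivalent to Geman's condition $\int_0^1 (r''(t)-r''(0))\,dt/t<\infty$, see \cite{Gem}. We have $\E N(T)=\si T/\pi$. Put
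\[
m(t)=r(t)+\frac{r''(t)}{\si^2},\qquad V(T)=\frac{\si^2}{\pi^2}\int_0^T(T-t)\,m(t)^2\,dt,\qquad \theta=\rho(\{-\si,\si\}).
\]
The process is \emph{degenerate} if $\theta=1$, or equivalently $m\equiv0$. The relations $\sim$, $\asymp$ and $\lesssim$ refer to $T\to\infty$, and implicit constants may depend on the process.

The main theorem of \cite{ABF} states that $\var N(T)\asymp V(T)$ provided that
\begin{equation}\label{eq:mix}
\limsup_{t\to\infty}\ \Big(\frac{|r'(t)|}{\si}+\max\Big\{|r(t)|,\frac{|r''(t)|}{\si^2}\Big\}\Big)<1 .
\end{equation}
We replace $\asymp$ by an asymptotic equivalence, and require no such condition.

\begin{thm}\label{thm:main}
For every non-degenerate SGP there is a finite constant $\kappa=\kappa(\rho)$ such that
\[
\var N(T)\sim\kappa\,V(T).
\]
If $m\notin L^2(\R)$ and $\rho$ has no atom outside $\{-\si,\si\}$, then
\[
\kappa=\frac1{1-\theta^2}.
\]
In all other cases $\kappa>1/(1-\theta^2)$.
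\end{thm}

We call the case in which $\kappa=1/(1-\theta^2)$ \emph{intermediate}. By Wiener's theorem it is exactly the case in which $V(T)/T\to\infty$ and $V(T)/T^2\to0$.

To give $\kappa$ in the other cases we need one function. For $v=(x,y,z)\in\R^3$ let
\[
A(v)=\begin{pmatrix}x&y\\-y&-z\end{pmatrix},\qquad \Delta=1-x^2-y^2,\qquad m=x+z,
\]
and let $\cD=\{v:\|A(v)\|\le1\}$, where $\|\cdot\|$ is the operator norm. On $\cD$ define
\begin{equation}\label{eq:K}
K(v)=2m^2\int_0^1\frac{(1-\tau)\,d\tau}{\sqrt{(\Delta+\tau xm)^2-\tau^2m^2}}\quad\text{if }\Delta>0,\qquad K(v)=0\quad\text{if }\Delta=0.
\end{equation}
For a symmetric measure $0\le\nu\le\rho$ put $v_\nu=(\widehat\nu,\widehat\nu'/\si,\widehat\nu''/\si^2)$. At $v=v_\rho(t)$ the two meanings of $m$ agree. We check in Section~\ref{sec:formula} that $v_\nu$ takes values in $\cD$ and that $K$ is well defined.

\begin{thm}\label{thm:extreme}
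Let $f$ be non-degenerate.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $m\in L^2(\R)$, then $\var N(T)/T$ has a finite positive limit, and
\[
\kappa=\int_0^\infty K(v_\rho(t))\,dt\Big/\int_0^\infty m(t)^2\,dt .
\]
\item If $\rho$ has an atom outside $\{-\si,\si\}$, then $\var N(T)/T^2$ has a finite positive limit. Writing $\rho_a$ for the atomic part of $\rho$,
\[
\kappa=\lim_{T\to\infty}\frac1T\int_0^TK(v_{\rho_a}(t))\,dt\Big/\sum_{\lm}\Big(1-\frac{\lm^2}{\si^2}\Big)^2\rho(\{\lm\})^2 .
\]
\end{enumerate}
\end{thm}

It is shown in \cite{ABF} that $\var N(T)\sim V(T)$ if $m\notin L^2(\R)$ and $r(t)\to0$. The second condition says that $f$ is mixing. Theorem~\ref{thm:main} shows that the right condition is ergodicity, that is, the absence of atoms. It also measures the effect of the special atom.

\begin{cor}\label{cor}
A non-degenerate SGP satisfies $\var N(T)\sim V(T)$ if and only if $\rho$ has no atoms and $m\notin L^2(\R)$. For such a $\rho$ and any $\theta\in[0,1)$, the zero count $N^{(\theta)}$ of the process with spectral measure $(1-\theta)\rho+\frac\theta2(\delta_\si+\delta_{-\si})$ satisfies
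\[
\var N^{(\theta)}(T)\sim\frac{1-\theta}{1+\theta}\,\var N(T).
\]
\end{cor}

Indeed, this change of spectral measure preserves $\si$ and multiplies $V$ by $(1-\theta)^2$.

The constant $1/(1-\theta^2)$ is the second moment of a random factor. Write
\begin{equation}\label{eq:split}
f(t)=g(t)+\xi\cos\si t+\eta\sin\si t,
\end{equation}
where $g,\xi,\eta$ are independent, $\xi$ and $\eta$ are centred Gaussians of variance $\theta$, and the spectral measure $\rho_0$ of $g$ is the restriction of $\rho$ to $\R\setminus\{-\si,\si\}$. Set
\[
Y=\frac1{1-\theta}\exp\Big(-\frac{\xi^2+\eta^2}{2(1-\theta)}\Big),\qquad Q(T)=\frac\si{2\pi}\int_0^T\Big(\frac{g'(t)^2}{\si^2}-g(t)^2\Big)dt .
\]
Derivatives of processes are understood in quadratic mean.

\begin{thm}\label{thm:structure}
In the intermediate case,
\[
\E\Big[\Big(N(T)-\frac{\si T}\pi-Y\,Q(T)\Big)^2\Big]=o(\var N(T)).
\]
\end{thm}

The lower bound in Theorem~\ref{thm:main} has a non-asymptotic form.

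\begin{prop}\label{prop:LB}
For every non-degenerate SGP and every $T>0$,
\[
\var N(T)\ge\frac{V(T)}{1-\theta^2}+\frac{\si^2}{18\pi^2}\int_0^T(T-t)\,m(t)^4\,dt .
\]
\end{prop}

Finally we consider $N_u(T)=\#\{t\in[0,T]:f(t)=u\}$, which also has finite variance \cite{KL06}. Let $W_n(T)$ be the variance of its component in the $n$th Wiener chaos. Formulas for $W_1,\dots,W_4$ are given in \eqref{eq:Wn} and \eqref{eq:pn}.

\begin{thm}\label{thm:level}
For every SGP and every $u\ne0$,
\begin{equation}\label{eq:level}
\var N_u(T)\asymp\int_0^T(T-t)\Big[r+\Big((1-u^2)r+\frac{r''}{\si^2}\Big)^2+r^3+r^4\Big](t)\,dt .
\end{equation}
If $\rho$ has an atom, then $\var N_u(T)/T^2$ has a finite positive limit. Otherwise there is $c\ge0$ such that
\[
\var N_u(T)\sim W_1(T)+W_2(T)+W_3(T)+W_4(T)+cT .
\]
\end{thm}

\subsection{Discussion}
Without mixing, there may be arbitrarily large times at which the correlations are not small, and at these times the higher chaoses are not negligible. To find the leading constant one must show that such times are rare compared with $\int_0^Tm^2$, which may grow very slowly. This is a general fact about measures.

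\begin{prop}\label{prop:wiener}
Let $\mu$ be a finite complex measure on $\R$ without atoms, let $1\le p<\infty$, and suppose that $I(T)=\int_0^T|\widehat\mu(t)|^p\,dt\to\infty$. Then for every finite complex measure $\nu\ll|\mu|$ and every $\ep>0$,
\[
\#\Big\{n\in\Z\cap[0,T]:\ \max_{[n,n+1]}|\widehat\nu|\ge\ep\Big\}=o(I(T)).
\]
\end{prop}

Wiener's theorem bounds this count by $o(T)$, and for $\nu=\mu$ Chebyshev's inequality bounds it by $O(I(T))$. Neither bound is enough to identify $\kappa$. One consequence of the proposition is that $\int_0^T|\widehat\mu|^4=o(\int_0^T|\widehat\mu|^2)$ for every non-zero singular measure without atoms.

Theorem~\ref{thm:main} contains the estimate $\var N(T)\asymp V(T)$ for all non-degenerate processes, which was conjectured in \cite{ABF}.\footnote{That estimate must be read for $T$ bounded away from $0$. As $T\to0$ the variance is at least of order $T$, while $V(T)=O(T^2)$.} Letting $\theta\to1$ shows that the upper constant in this estimate cannot be chosen independently of $\rho$.

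There is no general rate of convergence in Theorem~\ref{thm:main}. Proposition~\ref{prop:LB} and the Cauchy--Schwarz inequality give
\[
\frac{\var N(T)}{V(T)}-1\ge\frac{\pi^2}{9\si^2}\,\frac{V(T)}{T^2},
\]
and the right-hand side decays arbitrarily slowly for suitable measures without atoms \cite[Section 2.6]{ABF}.

\subsection{Background and motivation}
The Kac--Rice formula for the second moment of $N(T)$ is classical \cite[Chapter 10]{CL}. Cuzick \cite{Cuz} and Slud \cite{Slud91} proved that $\var N(T)/T$ has a positive limit when $r,r''\in L^2(\R)$, and an expression for the limit appears in Ancona and Letendre \cite{AL}. Slud \cite{Slud94} found the asymptotics for a class of regularly varying covariances. The chaos expansion of the zero count was developed by Slud and by Kratz and Le\'on \cite{KL97,KL10}.

For general spectra, Lachi\`eze-Rey \cite{LR} showed that the variance of a non-degenerate process is at least linear, that $m\in L^2(\R)$ is necessary for linear growth, and that an atom outside $\{-\si,\si\}$ forces quadratic growth. The closest work to ours is \cite{ABF}. Besides the results already quoted, it contains the bound $\var N(T)\ge V(T)$ and the characterisation of quadratic growth. More recently Gass \cite{Gass} gave spectral criteria for the size of the individual chaoses of local functionals, including level sets, and proved that the chaoses of order at least $q$ contribute a linear term when the correlations lie in $L^q$.

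\subsection{Outline of our methods}
In Section~\ref{sec:formula} we show that the variance equals $\frac{\si^2}{\pi^2}\int_0^T(T-t)K(v_\rho(t))\,dt$ plus a bounded term. The idea of removing the second derivative of $\arcsin^2r$, after which $m^2$ factors out, is due to \cite{ABF}, where it is carried out in each chaos. We apply it to the whole Kac--Rice density, where it amounts to Taylor's formula. For the lower bound (Section~\ref{sec:LB}) we use $Y$ as a probability density, under which $f$ is again an SGP.

For the upper bound (Section~\ref{sec:UB}) we divide time into good and bad unit intervals, as is customary for nodal sets since \cite{ORW}. On the good ones $K$ is close to $m^2/(1-\theta^2)$. Each bad one contributes a bounded amount, and Proposition~\ref{prop:wiener} counts them. Section~\ref{sec:level} treats non-zero levels. Proposition~\ref{prop:wiener} is proved in Section~\ref{sec:wiener}, independently of the rest of the paper. Its failure would give a locally finite invariant measure on the non-zero weak limits of the characters $e^{-i\lm t}$, and we show that no such measure can arise.

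\section{Examples}

\subsection{The Bessel kernel with a special atom}
For $r=J_0$ we have $\si^2=\frac12$, $m=J_2$ and $V(T)\sim T\log T/(2\pi^3)$, as computed in \cite{ABF}. By Corollary~\ref{cor}, the covariance $(1-\theta)J_0(t)+\theta\cos(t/\sqrt2)$ gives
\[
\var N(T)\sim\frac{1-\theta}{1+\theta}\cdot\frac{T\log T}{2\pi^3}\qquad(0\le\theta<1).
\]

\subsection{Singular continuous spectral measures}
If $\rho$ has no atoms and is not absolutely continuous, then $m\notin L^2(\R)$ and so $\var N(T)\sim V(T)$. This applies to $r(t)=\prod_{n\ge1}\cos(t/n!)$, for which $\limsup|r|=1$ (see \cite{LR}) and \eqref{eq:mix} fails.

Now let $r(t)=\prod_{n\ge1}\cos(a^nt)$ with $0<a<\frac12$, and put $d=\log2/\log\frac1a$. The value $a=\frac13$ gives the Cantor measure, for which $r\not\to0$. The order $V(T)\asymp T^{2-d}$ is found in \cite{ABF}. We claim that
\[
\var N(T)\sim T^{2-d}\,P(\log T),
\]
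where $P$ is continuous, positive and periodic with period $\log\frac1a$.

Let $X,X'$ be independent copies of $\sum_{n\ge1}\pm a^n$ and let $q(\lm)=1-\lm^2/\si^2$. With $\sinc x=\frac{\sin x}x$,
\[
V(T)=\frac{\si^2T^2}{2\pi^2}\,\E\Big[q(X)q(X')\sinc^2\frac{T(X-X')}2\Big].
\]
With probability $2^{-k}$ the two sequences of signs first differ at index $k$. On this event $|X-X'|=2a^kD$, where $D$ is independent of the common signs and has a fixed law with compact support in $(0,\infty)$. The expectation above is therefore
\[
\sum_{k\ge1}2^{-k}\Big(\int q^2d\rho+O(a^k)\Big)\E\sinc^2(Ta^kD).
\]
The series $S(T)=\sum_{k\in\Z}2^{-k}\E\sinc^2(Ta^kD)$ converges locally uniformly on $(0,\infty)$, is positive, and satisfies $S(T/a)=S(T)/2$. So $T^dS(T)$ is periodic in $\log T$. For each $k_0$ the terms with $k\le k_0$ add up to $O(T^{-2})=o(S(T))$. Hence $V(T)\sim\frac{\si^2}{2\pi^2}(\int q^2d\rho)\,T^2S(T)$, which proves the claim.

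\subsection{Domination by the fourth chaos}
Let $\si=1$, $0<|u|<1$ and $\lm_u=\sqrt{1-u^2}$. Suppose that $\rho$ has a compactly supported density which is comparable to $|\lm\mp\lm_u|^{-b}$ near $\pm\lm_u$, where $\frac34<b<1$, and is bounded elsewhere. Then $W_1+W_2=O(T)$, whereas
\[
\int_0^T(T-t)\,r(t)^4dt\gtrsim T^2\rho\big([\lm_u-\tfrac1T,\lm_u+\tfrac1T]\big)^4\gtrsim T^{4b-2}.
\]
Steps 1 and 2 of Section~\ref{sec:level} give $W_4\gtrsim T^{4b-2}$ and $W_3\lesssim\sqrt{W_2W_4}$. Thus $\var N_u(T)\sim W_4(T)$, and the fourth chaos cannot be omitted from Theorem~\ref{thm:level}.

\section{A formula for the variance}\label{sec:formula}

Replacing $f(t)$ by $f(t/\si)$, we assume from now on that $\si=1$. We write
\[
\cJ[h]=\int_0^T(T-t)h(t)\,dt=\int_0^T\!\!\int_0^sh(t)\,dt\,ds .
\]
If $h$ is even and $C^2$, then $\cJ[h'']=h(T)-h(0)$.

\begin{prop}\label{prop:formula}
For every SGP and every $T>0$,
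\begin{equation}\label{eq:formula}
\var N(T)=\frac1{\pi^2}\cJ[K(v_\rho)]+\frac14-\frac{\arcsin^2r(T)}{\pi^2}.
\end{equation}
Moreover
\begin{equation}\label{eq:local}
\sup_{n\ge0}\int_n^{n+1}K(v_\rho(t))\,dt<\infty .
\end{equation}
\end{prop}

We start from the chaos expansion, at a general level $u$. Let $H_j$ be the monic Hermite polynomials and $\phi$ the standard Gaussian density. The part of degree $n$ in the Hermite expansion of $\delta_u(a)|b|$ is
\[
F_n(a,b)=\frac{e^{-u^2/2}}\pi\sum_{j+2l=n}\frac{H_j(u)}{j!}\,\frac{(-1)^{l+1}}{2^l\,l!\,(2l-1)}\,H_j(a)H_{2l}(b).
\]
Under Geman's condition $N_u(T)\in L^2(\Pro)$, and its projection on the $n$th chaos is\footnote{See \cite{KL97,KL06} and \cite[Proposition 1]{KL10}. No assumption on the type of $\rho$ is involved. If $\zeta$ lies in the Gaussian space of $f$ and $h(t)=\E[\zeta f(t)]$, then the Cameron--Martin formula and Rice's formula for curves \cite[Section 13.2]{CL} give $\E[N_u(T)e^{\zeta-\E\zeta^2/2}]=\int_0^T\phi(u-h(t))\,\E|f'(t)+h'(t)|\,dt$. Expanding in powers of $\zeta$ gives \eqref{eq:chaos}.}
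\begin{equation}\label{eq:chaos}
\pi_nN_u(T)=\int_0^TF_n(f(t),f'(t))\,dt .
\end{equation}
By Cram\'er's inequality $\sup_x\phi(x)|H_j(x)|\le C\sqrt{j!}$, and since $|b|$ is square integrable, the $F_n$ are bounded in Gaussian $L^2$ uniformly in $n$.

For $v\in\cD$ let $X,X'$ be jointly Gaussian standard vectors in $\R^2$ with $(\E X_iX_j')_{i,j}=A(v)$, and put $C_n(v)=\E[F_n(X)F_n(X')]$. By the diagram formula $C_n$ is a homogeneous polynomial of degree $n$. It is bounded on $\cD$ uniformly in $n$, so homogeneity gives a form of Arcones' inequality \cite{Arc}:
\begin{equation}\label{eq:arcones}
|C_n(v)|\le C\|A(v)\|^n\le C(|x|+|y|+|z|)^n .
\end{equation}

Let $0\le\nu\le\rho$ be symmetric. Take two copies $f,\tilde f$ of the process which share a summand with spectral measure $\nu$ and whose remaining summands are independent. The standard vectors $(f(0),f'(0))$ and $(\tilde f(t),\tilde f'(t))$ have cross-covariance $A(v_\nu(t))$. Hence $v_\nu(t)\in\cD$, and with obvious notation
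\begin{equation}\label{eq:cov}
\E[\pi_nN_u(T)\cdot\pi_n\tilde N_u(T)]=2\cJ[C_n(v_\nu)].
\end{equation}
In particular $W_n(T)=2\cJ[C_n(v_\rho)]$ for $n\ge1$.

Until Section~\ref{sec:level} we take $u=0$. Let $\alpha(x)=\arcsin^2x$ and
\[
P_-(\tau)=\Delta-\tau m(1-x),\qquad P_+(\tau)=\Delta+\tau m(1+x),
\]
so that the expression under the square root in \eqref{eq:K} is $P_-P_+$.

\begin{lem}\label{lem:identity}
If $\|A(v)\|<1$, then $P_\pm>0$ on $[0,1]$ and
\begin{equation}\label{eq:identity}
2\pi^2\sum_{n\ge1}C_n(v)=K(v)-\alpha''(x)y^2-\alpha'(x)z .
\end{equation}
\end{lem}

\begin{proof}
The vector $(X,X')$ is non-degenerate. Replace $\delta_0$ by a centred Gaussian density of small variance. The resulting function $F(a,b)$ is square integrable, so $\E[F(X)F(X')]$ is the sum of the covariances of its Hermite components. By Cram\'er's inequality these covariances obey \eqref{eq:arcones} uniformly in the small variance. Letting that variance tend to zero, we get
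\[
\sum_{n\ge0}C_n(v)=\frac1{2\pi c}\,\E\big[|X_2X_2'|\ \big|\ X_1=X_1'=0\big],\qquad c=\sqrt{1-x^2}.
\]
Under this conditioning $X_2$ and $X_2'$ have variance $w=1-y^2/c^2=\Delta/c^2>0$ and covariance
\[
-z-\frac{xy^2}{c^2}=wk,\qquad\text{where } k=x-\frac mw\in(-1,1).
\]
Two standard Gaussians with correlation $k$ have mean absolute product $\frac2\pi L(k)$, where $L(k)=\sqrt{1-k^2}+k\arcsin k$. Since $C_0=\pi^{-2}$, the left-hand side of \eqref{eq:identity} equals $2wL(k)/c-2$.

Now $L'=\arcsin$, so Taylor's formula at $x$ reads
\[
L(k)=c+k\arcsin x+\frac{m^2}{w^2}\int_0^1\frac{(1-\tau)\,d\tau}{\sqrt{1-k_\tau^2}},\qquad k_\tau=x-\frac{\tau m}w\in(-1,1).
\]
We have $P_-=(1-x)w(1+k_\tau)>0$ and $P_+=(1+x)w(1-k_\tau)>0$, so $P_-P_+=c^2w^2(1-k_\tau^2)$. Therefore
\[
\frac{2wL(k)}c-2=K(v)-\Big(2(1-w)-\frac{2wk\arcsin x}c\Big).
\]
The last bracket is $\frac{2y^2}{c^2}+\frac{2\arcsin x}{c}\big(z+\frac{xy^2}{c^2}\big)=\alpha''(x)y^2+\alpha'(x)z$.
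\end{proof}

\begin{lem}\label{lem:K}
On $\cD\cap\{\Delta>0\}$ the function $K$ is well defined and continuous, and
\begin{equation}\label{eq:Kbounds}
\frac{m^2}{\sqrt{\Delta(\Delta+2|m|)}}\le K(v)\le\frac{5m^2}{\sqrt{\Delta(\Delta+2|m|)}} .
\end{equation}
If also $|m|\le\Delta/4$, then
\begin{equation}\label{eq:Ksmall}
K(v)=\frac{m^2}\Delta\Big(1+O\Big(\frac{|m|}\Delta\Big)\Big).
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:identity} and continuity, $P_\pm\ge0$ on $[0,1]$ for all $v\in\cD$. Since \eqref{eq:K} is even in $v$, we may assume $m\ge0$. The function $P_-$ is affine and non-increasing with $P_-(0)=\Delta$, and $P_+=P_-+2\tau m$. Thus
\[
(1-\tau)\Delta\le P_-\le\Delta,\qquad\max(\Delta,2\tau m)\le P_+\le\Delta+2m .
\]
In particular $P_-P_+\ge(1-\tau)\Delta^2$, which gives continuity by dominated convergence. The upper bounds on $P_\pm$ give the lower bound on $K$. For the upper bound use $P_+\ge\tau(\Delta+2m)/2$ and $2\sqrt2\int_0^1\sqrt{(1-\tau)/\tau}\,d\tau=\sqrt2\,\pi<5$. Finally $|P_\pm-\Delta|\le2|m|$ gives \eqref{eq:Ksmall}.
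\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Let $0<s<1$. At $v=sv_\rho(t)$ we have $\alpha''(x)y^2+\alpha'(x)z=\frac{d^2}{dt^2}\alpha(sr(t))$. So \eqref{eq:arcones}, \eqref{eq:cov} and \eqref{eq:identity} give
\begin{equation}\label{eq:abel}
\pi^2\sum_{n\ge1}s^nW_n(T)=\cJ[K(sv_\rho)]+\alpha(s)-\alpha(sr(T)).
\end{equation}
As $s\uparrow1$ the left-hand side tends to $\pi^2\var N(T)$. We claim that, for every $t$,
\[
K(sv_\rho(t))\to K(v_\rho(t))\qquad\text{and}\qquad K(sv_\rho(t))\le5K(v_\rho(t)).
\]
If $\Delta>0$ at $v_\rho(t)$, this follows from Lemma~\ref{lem:K}, because multiplying $v$ by $s$ does not decrease $\Delta$. If $\Delta=0$, it is enough to see that $m(t)=0$, for then all these quantities vanish. When $|r(t)|<1$ this follows from $P_\pm(1)\ge0$. When $r(t)=\pm1$ we have $\cos\lm t=\pm1$ for $\rho$-almost every $\lm$, so $r''(t)=\mp1$. This proves the claim. Fatou's lemma in \eqref{eq:abel} shows that $\cJ[K(v_\rho)]<\infty$, and dominated convergence then gives \eqref{eq:formula}.

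For $T\ge1$, stationarity shows that $\var N(T+1)-2\var N(T)+\var N(T-1)$ is twice the covariance of the zero counts in $[0,1]$ and $[T,T+1]$. It is therefore at most $2\var N(1)$. Taking the same second difference on the right of \eqref{eq:formula}, we find
\[
\frac1{\pi^2}\int_{T-1}^{T+1}(1-|t-T|)K(v_\rho(t))\,dt\le2\var N(1)+\frac12 .
\]
Since $K\ge0$, the choice $T=n+\frac12$ bounds the integrals in \eqref{eq:local} with $n\ge1$. The one with $n=0$ is finite by \eqref{eq:formula}.
\end{proof}

\section{Lower bound}\label{sec:LB}

We prove Proposition~\ref{prop:LB}, using the decomposition \eqref{eq:split}. Note that $r_0=\widehat{\rho_0}=r-\theta\cos t$ satisfies $r_0+r_0''=m$. Write $\overline N=N(T)-T/\pi$ and $Q=Q(T)$.

Let $Z_n=\E[\pi_nN(T)\,|\,g]$, which belongs to the $n$th chaos of $g$. By \eqref{eq:chaos},
\begin{equation}\label{eq:second}
\pi_2N(T)=\frac1{2\pi}\int_0^T(f'^2-f^2)\,dt,
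\end{equation}
so $Z_2=Q$. Two copies of $f$ that share $g$ are conditionally independent given $g$, so \eqref{eq:cov} gives $\E Z_n^2=2\cJ[C_n(v_{\rho_0})]$. Expanding at the origin, $\alpha(x)=x^2+\frac13x^4+O(x^6)$ and
\[
K(v)=m^2+m^2\Big(x^2+y^2-\frac{xm}3+\frac{m^2}{12}\Big)+O(|v|^6).
\]
The bracket equals $(x-\frac m6)^2+y^2+\frac{m^2}{18}$. Comparing the terms of degree two and four in \eqref{eq:identity}, and using $|r_0(T)|\le r_0(0)$, we obtain
\begin{align}
\pi^2\,\E Q^2&=\cJ[m^2]+r_0(0)^2-r_0(T)^2\ge\cJ[m^2],\label{eq:Q}\\
\pi^2\,\E Z_4^2&\ge\tfrac1{18}\cJ[m^4]+\tfrac13\big(r_0(0)^4-r_0(T)^4\big)\ge\tfrac1{18}\cJ[m^4].\label{eq:Z4}
\end{align}

Gaussian integration gives $\E Y=1$ and $\E Y^2=1/(1-\theta^2)$. Under the probability measure $d\widetilde\Pro=Y\,d\Pro$, the variables $g,\xi,\eta$ remain independent and $g$ keeps its law, while $\xi$ and $\eta$ become centred Gaussians of variance $\theta(1-\theta)$. So under $\widetilde\Pro$ the process $f/\sqrt{1-\theta^2}$ is an SGP with covariance $(r(t)-\theta^2\cos t)/(1-\theta^2)$. It has unit variance and $\si=1$, and it satisfies Geman's condition. By \eqref{eq:second}, the second chaos component of $N(T)$ under $\widetilde\Pro$ is
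\[
\frac1{2\pi(1-\theta^2)}\int_0^T(f'^2-f^2)\,dt,
\]
and its conditional expectation given $g$ is $Q/(1-\theta^2)$. Since $Q$ lies in the second chaos under $\widetilde\Pro$ as well,
\[
\E[\overline N\cdot YQ]=\widetilde\E[\overline N Q]=\frac{\E Q^2}{1-\theta^2}=\E[(YQ)^2].
\]
Consequently
\begin{equation}\label{eq:pyth}
\E\big[(\overline N-YQ)^2\big]=\var N(T)-\frac{\E Q^2}{1-\theta^2}.
\end{equation}
Also $\E[\overline NZ_4]=\E Z_4^2$ and $\E[YQZ_4]=\E Y\cdot\E[QZ_4]=0$. By the Cauchy--Schwarz inequality the left-hand side of \eqref{eq:pyth} is at least $\E Z_4^2$. Together with \eqref{eq:Q} and \eqref{eq:Z4}, this proves Proposition~\ref{prop:LB}. \qed

\section{Upper bound and the value of the limit}\label{sec:UB}

We prove Theorems~\ref{thm:main}, \ref{thm:extreme} and \ref{thm:structure}, assuming Proposition~\ref{prop:wiener}. Let $d\mu=(1-\lm^2)\,d\rho$. Then $\widehat\mu=m$, and $\rho_0\ll|\mu|$. Let $\psi_0=|r_0|+|r_0'|+|r_0''|$. At $v=v_\rho(t)$ we have $|m|\le\psi_0$ and
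\[
\Delta=1-(\theta\cos t+r_0)^2-(-\theta\sin t+r_0')^2=1-\theta^2+O(\psi_0).
\]
By \eqref{eq:Ksmall} there are $\ep_\theta,C_\theta>0$ such that
\begin{equation}\label{eq:good}
\Big|K(v_\rho(t))-\frac{m(t)^2}{1-\theta^2}\Big|\le C_\theta\,\psi_0(t)\,m(t)^2\qquad\text{whenever }\psi_0(t)\le\ep_\theta .
\end{equation}
Since $m\not\equiv0$ we have $V(T)\gtrsim T$, so the bounded term in \eqref{eq:formula} is negligible. There are three cases, and they exclude one another.

\subsection{Intermediate growth}
Here $\mu$ has no atoms and $I(T)=\int_0^Tm^2\to\infty$. Fix $0<\ep\le\ep_\theta$, and call $[n,n+1]$ bad if $\psi_0>\ep$ somewhere on it. Apply Proposition~\ref{prop:wiener} with $p=2$ and $d\nu=\lm^jd\rho_0$ for $j=0,1,2$. It shows that the number of bad intervals with $0\le n\le T$ is $o(I(T))$. The integrals of $K(v_\rho)$ and $m^2$ over a bad interval are uniformly bounded, by \eqref{eq:local} and $|m|\le2$. Using \eqref{eq:good} on the other intervals,
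\[
\int_0^T\Big|K(v_\rho(t))-\frac{m(t)^2}{1-\theta^2}\Big|\,dt\le C_\theta\,\ep\,I(T)+o(I(T)).
\]
As $\ep$ is arbitrary, $\int_0^TK(v_\rho)\sim I(T)/(1-\theta^2)$. Integrating in $T$ and using \eqref{eq:formula} gives
\[
\var N(T)\sim\frac{V(T)}{1-\theta^2}.
\]
By \eqref{eq:Q}, $\E Q^2=V(T)+O(1)$. Theorem~\ref{thm:structure} now follows from \eqref{eq:pyth}.

\subsection{Linear growth}
Suppose that $m\in L^2(\R)$. Then $\mu$ is absolutely continuous, hence so is $\rho_0$, and $\psi_0\to0$ by the Riemann--Lebesgue lemma. By \eqref{eq:local} and \eqref{eq:good}, $K(v_\rho)$ is integrable on $(0,\infty)$. Thus
\[
\frac{\var N(T)}T\to\frac1{\pi^2}\int_0^\infty K(v_\rho),\qquad\frac{V(T)}T\to\frac1{\pi^2}\int_0^\infty m^2>0 .
\]
Since $\cJ[m^4]/T\to\int_0^\infty m^4>0$, Proposition~\ref{prop:LB} gives $\kappa>1/(1-\theta^2)$.

\subsection{Quadratic growth}\label{sec:quad}
Suppose that $\mu$ has an atom. By Wiener's theorem,
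\[
\frac1T\int_0^Tm^2\to\sum_\lm\mu(\{\lm\})^2>0 .
\]
The zero counts in successive unit intervals form a stationary sequence in $L^2(\Pro)$, and $N(T)-N(\lfloor T\rfloor)$ is bounded in $L^2(\Pro)$. By von Neumann's ergodic theorem $N(T)/T$ converges in $L^2(\Pro)$. So $\var N(T)/T^2$ has a finite limit $\beta$, and $\kappa=2\pi^2\beta/\sum_\lm\mu(\{\lm\})^2$. The Cauchy--Schwarz inequality gives $\cJ[m^4]\ge2T^{-2}\cJ[m^2]^2\gtrsim T^2$, so again $\kappa>1/(1-\theta^2)$ by Proposition~\ref{prop:LB}.

The function $T\mapsto\cJ[K(v_\rho)]$ is convex and asymptotic to $\pi^2\beta T^2$. Hence its derivative satisfies
\[
\frac1T\int_0^TK(v_\rho)\to2\pi^2\beta .
\]
It remains to replace $\rho$ by $\rho_a$ here when $\rho\ne\rho_a$. Let $f_a$ be the summand of $f$ with spectral measure $\rho_a$. Bessel's inequality for $f_a(t)$ and the orthonormal pair $f(0),f'(0)$ gives
\[
\widehat{\rho_a}(t)^2+\widehat{\rho_a}'(t)^2\le\rho_a(\R)<1 .
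\]
So $v_{\rho_a}$ stays in a compact subset of $\cD\cap\{\Delta>0\}$, near which $K$ is bounded and uniformly continuous. By Wiener's theorem and the uniform continuity of $v_\rho-v_{\rho_a}$, for each $\ep>0$ the unit intervals on which $|v_\rho-v_{\rho_a}|$ reaches $\ep$ have density zero. With \eqref{eq:local} this gives $\int_0^T|K(v_\rho)-K(v_{\rho_a})|=o(T)$. The proofs of Theorems~\ref{thm:main} and \ref{thm:extreme} are complete. \qed

\section{Non-zero levels}\label{sec:level}

We prove Theorem~\ref{thm:level}. Fix $u\neq0$, on which constants may now depend. As in \cite{Slud94,LR,Gass}, we write the variance of each chaos as the integral of a non-negative function of the frequencies. Let
\[
\Phi_T(\lm)=\int_{-T}^T(T-|t|)e^{i\lm t}dt=\frac{4\sin^2(T\lm/2)}{\lm^2},\qquad d\Pi_n=\Phi_T(\lm_1+\dots+\lm_n)\,d\rho^{\otimes n}.
\]
The positive measure $\Pi_n$ has total mass $2\cJ[r^n]$. Let $e_k$ be the $k$th elementary symmetric polynomial in $\lm_1,\dots,\lm_n$. In the spectral representation of $f$, the variable $H_{n-2l}(f(t))H_{2l}(f'(t))$ is the multiple Wiener integral with symmetric kernel $(-1)^l\binom n{2l}^{-1}e_{2l}\,e^{it(\lm_1+\dots+\lm_n)}$. Hence \eqref{eq:chaos} gives
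\begin{equation}\label{eq:Wn}
W_n(T)=\frac{e^{-u^2}}{\pi^2n!}\int_{\R^n}p_n^2\,d\Pi_n,
\end{equation}
where
\begin{equation}\label{eq:pn}
p_1=u,\quad p_2=H_2(u)-e_2,\quad p_3=H_3(u)-ue_2,\quad p_4=H_4(u)-H_2(u)e_2-e_4 .
\end{equation}
So $W_1$ is a positive multiple of $\cJ[r]$. With $m_u=(1-u^2)r+r''$,
\begin{equation}\label{eq:W2}
\pi^2e^{u^2}W_2=\cJ\big[H_2(u)^2r^2+2H_2(u)r'^2+r''^2\big]=\cJ\big[m_u^2+H_2(u)(r^2)''\big]=\cJ[m_u^2]+O(1).
\end{equation}
Note that $p_2(\lm,-\lm)=\lm^2+u^2-1$, and that
\begin{equation}\label{eq:p4}
p_2(\lm,-\lm)=0\quad\Longrightarrow\quad p_4(\lm,\lm,-\lm,-\lm)=H_4(u)-3H_2(u)^2=-2u^4\ne0 .
\end{equation}
This is where a non-zero level differs from the zero level.

Suppose that $\rho$ has an atom at $\lm$. Then $\Pi_2$ and $\Pi_4$ give mass of order $T^2$ to $(\lm,-\lm)$ and $(\lm,\lm,-\lm,-\lm)$ respectively. Thus $\cJ[r^4]\gtrsim T^2$, and $W_2+W_4\gtrsim T^2$ by \eqref{eq:p4}. As in Section~\ref{sec:quad}, $\var N_u(T)/T^2$ has a finite limit. This proves the theorem in this case.

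From now on $\rho$ has no atoms. Then $m_u\not\equiv0$, so $W_2\asymp\cJ[m_u^2]\gtrsim T$. If $|u|>1$, let $\Lambda=\emptyset$. If $|u|\le1$, let $\lm_u=\sqrt{1-u^2}$ and $\Lambda=[\lm_u-\delta,\lm_u+\delta]$. Put $\Lambda^*=\Lambda\cup(-\Lambda)$. We take $\delta>0$ so small that:
\begin{itemize}
\item $|p_4|\ge u^4$ on $\Lambda^2\times(-\Lambda)^2$;
\item if $|u|<1$, then $|\lm_1+\lm_2+\lm_3|\ge\lm_u/2$ on $(\Lambda^*)^3$;
\item if $|u|=1$, then $|p_3|\ge1$ on $(\Lambda^*)^3$, which is possible as $|H_3(\pm1)|=2$.
\end{itemize}
Let $\rho_\inn$ and $\rho_\out$ be the restrictions of $\rho$ to $\Lambda^*$ and to its complement. Let $\psi=|r|+|r'|+|r''|$, and define $\psi_\inn$ and $\psi_\out$ in the same way from $\widehat{\rho_\inn}$ and $\widehat{\rho_\out}$. Put $\cE=\cJ[\psi^4]+\cJ[\psi_\out^2]$, and note that $\cE\gtrsim T$.

\smallskip
\emph{Step 1: the second and fourth chaoses.}
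There is $c\in(0,1)$ such that $|\lm^2+u^2-1|\ge2c(1+\lm^2)$ outside $\Lambda^*$. If $\lm_1\notin\Lambda^*$ and $|\lm_1+\lm_2|\le c$, then
\[
|p_2|=|\lm_1^2+u^2-1-\lm_1(\lm_1+\lm_2)|\ge c(1+\lm_1^2)\gtrsim1+|\lm_1\lm_2|.
\]
If $|\lm_1+\lm_2|>c$, then $\Phi_T(\lm_1+\lm_2)\le4/c^2$. Therefore
\begin{equation}\label{eq:out}
\cJ[\psi_\out^2]\lesssim\sum_{j=0}^2\int_{\{\lm_1,\lm_2\notin\Lambda^*\}}|\lm_1\lm_2|^j\,d\Pi_2\lesssim W_2+1\lesssim W_2 .
\end{equation}
Next, $\psi_\inn(t)\le2\sum_{j=0}^2|\int_\Lambda\lm^je^{i\lm t}d\rho|$. Expanding fourth powers, and using that $\Lambda$ is bounded,
\[
\cJ[\psi_\inn^4]\lesssim\Pi_4\big(\Lambda^2\times(-\Lambda)^2\big)\lesssim\min\{W_4,\cJ[r^4]\}.
\]
Since $\psi^4\lesssim\psi_\inn^4+\psi_\out^2$, we get $\cE\lesssim W_2+\min\{W_4,\cJ[r^4]\}$. Conversely $W_4+\cJ[r^4]\lesssim\cE$ by \eqref{eq:arcones}. Hence
\begin{equation}\label{eq:even}
W_2+W_4\asymp W_2+\cE\asymp\cJ[m_u^2]+\cJ[r^4].
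\end{equation}

\smallskip
\emph{Step 2: the third chaos.}
By symmetry,
\[
\int_{\R^3\setminus(\Lambda^*)^3}(1+p_3^2)\,d\Pi_3\lesssim\int_{\{\lm_1\notin\Lambda^*\}}\prod_{i=1}^3(1+\lm_i^2)\,d\Pi_3\le2\cJ[\psi_\out\psi^2]\le2\sqrt{\cJ[\psi_\out^2]\,\cJ[\psi^4]}\le\cE .
\]
On $(\Lambda^*)^3$ the polynomial $p_3$ is bounded, and either $\Pi_3$ has bounded mass there or $p_3^2\ge1$ there. So $W_3+\cE\asymp\cJ[r^3]+\cE$. Together with \eqref{eq:even}, this shows that $S=W_1+W_2+W_3+W_4$ is comparable to the right-hand side of \eqref{eq:level}, and that $S\gtrsim\cJ[\psi^4]\gtrsim T$.

\smallskip
\emph{Step 3: the remaining chaoses.}
Let $Z(T)=\sum_{n\ge5}\pi_nN_u(T)$, so that $\var N_u(T)=S+\E Z(T)^2$. It remains to show that
\begin{equation}\label{eq:tail}
\E Z(T)^2=cT+o(\cJ[\psi^4])\qquad\text{for some }c\ge0 .
\end{equation}
As $Z(T)-Z(\lfloor T\rfloor)$ is bounded in $L^2(\Pro)$, we may take $T$ to be an integer. Let $\gamma$ be the covariance of the stationary sequence $Z(j+1)-Z(j)$. Then
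\[
\E Z(T)^2=\sum_{i=0}^{T-1}\sum_{|j|\le i}\gamma(j),\qquad\gamma(j)=\sum_{n\ge5}\int_{j-1}^{j+1}(1-|t-j|)\,C_n(v_\rho(t))\,dt .
\]
We always have $|\gamma(j)|\le\gamma(0)$. By \eqref{eq:arcones},
\begin{equation}\label{eq:gamma}
|\gamma(j)|\le C\ep\int_{j-1}^{j+1}\psi^4\qquad\text{if }\psi\le\ep\le\tfrac12\text{ on }[j-1,j+1].
\end{equation}

If $\psi\in L^4(\R)$, then $\psi\to0$ by uniform continuity. So $\gamma$ is summable, and \eqref{eq:tail} holds with $c=\sum_j\gamma(j)$.

Suppose that $\psi\notin L^4(\R)$. Since $r=\frac12e^{-|\cdot|}*(r-r'')$, each of $r,r',r''$ is the convolution of $r-r''$ with a finite measure. So $r-r''\notin L^4(\R)$. Apply Proposition~\ref{prop:wiener} with $p=4$ to the measure $(1+\lm^2)\,d\rho$, with $d\nu=\lm^kd\rho$ for $k=0,1,2$. For fixed $\ep$, the number of $j$ with $|j|\le i$ for which the hypothesis of \eqref{eq:gamma} fails is then $o(\int_0^i\psi^4)$. Since $\ep$ is arbitrary, $\sum_{|j|\le i}|\gamma(j)|=o(\int_0^i\psi^4)$. Summing over $i$ gives \eqref{eq:tail} with $c=0$. \qed

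\section{Proof of Proposition~\ref{prop:wiener}}\label{sec:wiener}

The proof adapts three classical ideas. Weak limits of characters are used as in Helson's translation lemma \cite[Section 3.5]{Rud}. Lemma~\ref{lem:norec} follows Weil's argument that a locally compact monothetic group is compact or discrete \cite[Section 2.3]{Rud}. The last step is the usual integration over a wandering set. Finite invariant measures of a unitary operator on the weak unit ball were studied by Knill \cite{Kni}. The measure that arises here is only known to be locally finite away from the origin.

\subsection{An invariant measure}
Let $H=L^2(|\mu|)$, a separable complex Hilbert space. Let $\chi_t(\lm)=e^{-i\lm t}$, and let $U_t$ be the unitary operator of multiplication by $\chi_t$. Give
\[
\cX=\{\chi\in H:|\chi|\le1\text{ a.e.}\}
\]
the weak topology, in which it is compact and metrisable. Then $\cX_0=\cX\setminus\{0\}$ is locally compact and second countable, and $(t,\chi)\mapsto U_t\chi$ is a continuous flow on $\cX$ preserving $\cX_0$. The weak and norm topologies have the same Borel sets. We write $B(\chi,a)$ for an open \emph{norm} ball in $\cX_0$.

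Put $\ell(\chi)=\int\chi\,d\mu=\langle\chi,w\rangle$, where $|w|=1$, so that $\ell(\chi_t)=\widehat\mu(t)$. By the uniqueness theorem for Fourier transforms,
\begin{equation}\label{eq:cyclic}
\text{the vectors }U_sw,\ s\in\R,\text{ span a dense subspace of }H .
\end{equation}

The map $\chi\mapsto\int\chi\,d\nu$ is continuous on $\cX$, as one sees by approximating $d\nu/d|\mu|$ in $L^1(|\mu|)$ by elements of $H$. Hence
\[
\mathcal C=\Big\{\chi\in\cX:\ \max_{|s|\le1}\Big|\int U_s\chi\,d\nu\Big|\ge\ep\Big\}
\]
is a compact subset of $\cX_0$. If $\max_{[n,n+1]}|\widehat\nu|\ge\ep$, then $\chi_t\in\mathcal C$ for all $t\in[n,n+1]$. For large $T$ define a measure on $\cX_0$ by
\[
M_T=\frac1{I(T)}\int_0^T\delta_{\chi_t}\,dt .
\]
Since $I(T+1)\sim I(T)$, it is enough to prove that $M_T(\mathcal C)\to0$.

The measures $M_T$ are locally bounded as $T\to\infty$. Indeed, by \eqref{eq:cyclic} the open sets $O=\{\chi:|\ell(U_s\chi)|>a\}$, with $s\in\R$ and $a>0$, cover $\cX_0$. As $\widehat\mu$ is bounded and $I(T)\to\infty$,
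\[
M_T(O)\le\frac1{a^pI(T)}\int_0^T|\widehat\mu(t+s)|^p\,dt\longrightarrow a^{-p}.
\]
Suppose, for a contradiction, that $M_T(\mathcal C)\ge c>0$ along a sequence $T\to\infty$. Along a subsequence $M_T$ converges vaguely to a Radon measure $M$ on $\cX_0$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $M\ne0$, since $\mathcal C$ is compact and so $M(\mathcal C)\ge c$.
\item $M$ is invariant under every $U_s$, since $|\int(F\circ U_s-F)\,dM_T|\le2|s|\,\|F\|_\infty/I(T)$ for $F\in C_c(\cX_0)$.
\item $\int|\ell|^p\,dM\le1$, since $|\ell|^p$ is continuous and non-negative and $\int|\ell|^p\,dM_T=1$.
\item $M$ is carried by the set $\Omega$ of weak limits of sequences $\chi_{t_j}$ with $t_j\to\infty$. Indeed, for each $n$ the complement of the weak closure of $\{\chi_t:t\ge n\}$ is open and has $M_T$-measure at most $n/I(T)$, so it is $M$-null.
\end{enumerate}

\subsection{Absence of recurrence}
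The next lemma is the only place where we use that $\mu$ has no atoms.

\begin{lem}\label{lem:norec}
For $M$-almost every $\chi$ we have $\liminf_{t\to\infty}\|U_t\chi-\chi\|>0$.
\end{lem}

\begin{proof}
Since $H$ is separable, $M$-almost every $\chi$ satisfies $M(B(\chi,a))>0$ for all $a>0$. Fix such a $\chi$, and suppose that $\|U_{\tau_j}\chi-\chi\|\to0$ for some $\tau_j\to\infty$. Some weak neighbourhood of $\chi$ has finite measure, so we may choose $0<a<\|\chi\|$ with $M(B(\chi,2a))<\infty$. Let
\[
R=\{t\in\R:\|U_t\chi-\chi\|<a\}.
\]
This set is unbounded above.

Suppose that $t_1,\dots,t_k\in R\cap[1,\infty)$ and that the points $U_{t_i}\chi$ are at mutual distances at least $a/2$. The balls $B(U_{t_i}\chi,a/4)$ are disjoint and lie in $B(\chi,2a)$. By (ii) they all have measure $M(B(\chi,a/4))>0$. So $k$ is bounded, and we fix such a family with $k$ maximal.

Let $t\in R$. For large $j$ we have $t+\tau_j\in R\cap[1,\infty)$ and $\|U_{t+\tau_j}\chi-U_t\chi\|<a/2$. By maximality, $\|U_{t+\tau_j}\chi-U_{t_i}\chi\|<a/2$ for some $i$. Therefore $\|U_t\chi-U_{t_i}\chi\|<a$, which means that $t-t_i\in R$. We can thus move down from any point of $R$ by a step of length between $1$ and $t_*=\max_it_i$, and remain in $R$. Starting from arbitrarily large points, we conclude that $R$ meets every closed interval of length $t_*$.

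For $t\in R$,
\[
\operatorname{Re}\langle U_t\chi,\chi\rangle=\|\chi\|^2-\tfrac12\|U_t\chi-\chi\|^2>\tfrac12\|\chi\|^2 .
\]
The function $t\mapsto\langle U_t\chi,\chi\rangle$ is uniformly continuous, so its mean square over $[-T,T]$ stays bounded away from $0$. But it is the Fourier transform of $|\chi|^2d|\mu|$, which has no atoms. This contradicts Wiener's theorem.
\end{proof}

\subsection{Conclusion of the proof}
Since $\|U_{-t}\chi-\chi\|=\|U_t\chi-\chi\|$, Lemma~\ref{lem:norec} and (iv) show that $M$ is carried by the union of the Borel sets
\[
\Omega_n=\{\chi\in\Omega:\|U_t\chi-\chi\|\ge1/n\text{ for all }|t|\ge n\}.
\]
By (i) and separability, there are $n$ and a Borel set $E\subset\Omega_n$ of norm diameter less than $1/n$ with $M(E)>0$. If $U_{-t}\chi$ and $U_{-t'}\chi$ both lie in $E$, then $|t-t'|<n$. By Tonelli's theorem, (ii) and (iii),
\[
\int_E\int_\R|\ell(U_t\chi)|^p\,dt\,dM(\chi)=\int_{\cX_0}|\ell(\chi)|^p\,\Leb\{t:U_{-t}\chi\in E\}\,dM(\chi)\le n .
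\]
So there is $\chi\in E$ for which $t\mapsto\ell(U_t\chi)$ lies in $L^p(\R)$. This function is uniformly continuous, and hence tends to $0$ as $|t|\to\infty$. Thus $\langle U_t\chi,U_sw\rangle=\ell(U_{t-s}\chi)\to0$ for every $s$, and \eqref{eq:cyclic} shows that $U_t\chi\to0$ weakly as $|t|\to\infty$.

On the other hand $\chi\in\Omega$, so $\chi$ is the weak limit of $\chi_{t_j}$ for some $t_j\to\infty$. Then
\[
\|\chi\|^2=\lim_j\langle\chi,\chi_{t_j}\rangle=\lim_j\langle U_{-t_j}\chi,1\rangle=0,
\]
which is impossible for $\chi\in\Omega_n$. Hence $M_T(\mathcal C)\to0$, and the proposition is proved. \qed

\begin{thebibliography}{99}

\bibitem{AL} M. Ancona and T. Letendre, \emph{Zeros of smooth stationary Gaussian processes}, Electron. J. Probab. \textbf{26} (2021), paper no.~68.

\bibitem{Arc} M. A. Arcones, \emph{Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors}, Ann. Probab. \textbf{22} (1994), 2242--2274.

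\bibitem{ABF} E. Assaf, J. Buckley and N. Feldheim, \emph{An asymptotic formula for the variance of the number of zeroes of a stationary Gaussian process}, Probab. Theory Related Fields \textbf{187} (2023), 999--1036. Section numbers refer to the preprint of January 2021, arXiv:2101.04052.

\bibitem{CL} H. Cram\'er and M. R. Leadbetter, \emph{Stationary and related stochastic processes}, Wiley, New York, 1967.

\bibitem{Cuz} J. Cuzick, \emph{A central limit theorem for the number of zeros of a stationary Gaussian process}, Ann. Probab. \textbf{4} (1976), 547--556.

\bibitem{Gass} L. Gass, \emph{Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points}, arXiv:2501.07356.

\bibitem{Gem} D. Geman, \emph{On the variance of the number of zeros of a stationary Gaussian process}, Ann. Math. Statist. \textbf{43} (1972), 977--982.

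\bibitem{Kni} O. Knill, \emph{On the dynamics of a general unitary operator}, Rep. Math. Phys. \textbf{40} (1997), no.~1.

\bibitem{KL97} M. F. Kratz and J. R. Le\'on, \emph{Hermite polynomial expansion for non-smooth functionals of stationary Gaussian processes: crossings and extremes}, Stochastic Process. Appl. \textbf{66} (1997), 237--252.

\bibitem{KL06} M. F. Kratz and J. R. Le\'on, \emph{On the second moment of the number of crossings by a stationary Gaussian process}, Ann. Probab. \textbf{34} (2006), 1601--1607.

\bibitem{KL10} M. F. Kratz and J. R. Le\'on, \emph{Level curves crossings and applications for Gaussian models}, Extremes \textbf{13} (2010), 315--351.

\bibitem{LR} R. Lachi\`eze-Rey, \emph{Variance linearity for real Gaussian zeros}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022); arXiv:2006.10341.

\bibitem{ORW} F. Oravecz, Z. Rudnick and I. Wigman, \emph{The Leray measure of nodal sets for random eigenfunctions on the torus}, Ann. Inst. Fourier \textbf{58} (2008), 299--335.

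\bibitem{Rud} W. Rudin, \emph{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem{Slud91} E. Slud, \emph{Multiple Wiener--It\^o integral expansions for level-crossing-count functionals}, Probab. Theory Related Fields \textbf{87} (1991), 349--364.

\bibitem{Slud94} E. Slud, \emph{MWI representation of the number of curve-crossings by a differentiable Gaussian process, with applications}, Ann. Probab. \textbf{22} (1994), 1355--1380.

\end{thebibliography}

\end{document}
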